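\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}[1]{\mathbf{C}^{#1}}
\newcommand{\Cc}[1]{\mathbf{C}_c^{#1}}
\newcommand{\Linf}{\mathbf{L}^{\infty}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathbf{loc}}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\BVloc}{\mathbf{BV}_{\mathbf{loc}}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\ICL}{I^{\scriptscriptstyle CL}_T}
\newcommand{\IHJ}{I^{\scriptscriptstyle HJ}_T}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\TV}{TV}

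\title{Initial Data Identification in Several Space Dimensions\\ without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study scalar conservation laws in any space dimension, with an arbitrary $\C2$ flux $f$, in the class of solutions having locally bounded variation at positive times. We prove that a shock free profile $w$ is attainable at time $T$ if and only if $\dv f'(w)\le 1/T$. It is then reached from exactly one initial datum, given by an explicit formula. As a consequence, shocks never die out. For a general profile, we identify the initial datum on an explicit set and compute the measure of its complement. The identification extends to Hamilton--Jacobi equations with nonconvex Hamiltonians. An example with a smooth flux in the plane shows that it fails for solutions that are merely bounded.

\medskip
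\noindent\textit{Mathematics Subject Classification:} 35L65, 35F21, 35R30, 93B30.
\end{abstract}

\section{Introduction}

Consider, in $d\ge1$ space dimensions, the scalar conservation law
\begin{equation}\label{CL}
\partial_t u+\dv f(u)=0
\end{equation}
and the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\partial_t U+H(\nabla U)=0 .
\end{equation}
Both lose information along shocks. Given a time $T>0$ and a profile, one wishes to know whether the profile can be attained at time $T$, and from which initial data.

For $d=1$ and a uniformly convex flux, both questions are answered by Colombo and Perrollaz~\cite{CP}. A profile $w$ is attainable exactly when it satisfies the Oleinik inequality $\partial_x f'(w)\le 1/T$. If $w$ is also locally in $\mathbf{SBV}$, the line splits into a set $X_i$, where $w$ determines the datum, and a set $X_{ii}$, which feeds the shocks of $w$. The datum is unique precisely when $w$ has no shock. Related results cover Burgers equation~\cite{LZ}, localized profiles~\cite{CPloc}, and convex fluxes that depend on $x$, smoothly~\cite{CPS} or with a jump~\cite{AT}. Equation~\eqref{HJ} with $H$ convex is treated in any dimension in~\cite{BCJS,EZ,EZ2}.

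These works depend on convexity, through a variational formula or through extremal backward characteristics. Much less is known without it. For $d=1$ and a flux with one inflection point, sufficient conditions for attainability are given in~\cite{ADM}. For~\eqref{CL} with $d\ge2$, boundary controllability is studied in~\cite{DP}. Solutions that are continuous in an open set of space-time are constant along straight lines~\cite{Daf06,Sil}, but this says nothing about the past of a solution known at a single time. The obstacle is that, without convexity, shocks may emit characteristics, and the Oleinik inequality fails in general. We are not aware of an earlier result excluding, for $d\geq2$, that a solution with smooth nonconstant datum develops shocks and later becomes constant.

Below, $d$ is arbitrary and $f$ is any $\C2$ flux. We work with solutions having locally bounded variation at positive times. This class contains all solutions with $\BV$ data, as well as all those considered in~\cite{CP}. Our main result, Theorem~\ref{thm:main}, applies to every shock free profile $w$, for instance to every bounded $w\in\mathbf{W}^{1,1}_{\mathbf{loc}}$. It states that
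\[
w \text{ is attainable at time } T\quad\iff\quad \dv f'(w)\le 1/T ,
\]
that the initial datum is then unique and explicit, and that the solution has dissipated no entropy. Hence a solution that has once dissipated entropy does so in every later time interval (Corollary~\ref{cor:persist}).

For a profile with shocks, Theorem~\ref{thm:ident} shows that almost every backward characteristic is a straight line carrying a constant value, until it reaches $t=0$ or a focal point. This determines the datum on a set $X_i$. The measure of the complement $X_{ii}$ is given by an exact identity. Theorem~\ref{thm:HJ} provides the corresponding identification for~\eqref{HJ}, with no convexity assumption on $H$.

The proofs rest on one inequality. If $V$ is a classical solution, then
\begin{equation}\label{eq:key}
\bigl(\partial_t+f'(V)\cdot\nabla\bigr)\log\sqrt{\eps^2+|u-V|^2}\;\ge\;-C\,|D_xu|
\end{equation}
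with $C$ independent of $\eps$. Thus $u$ cannot join $V$ in finite time. The use of a logarithm is suggested by the estimates of Crippa and De~Lellis for flows of Sobolev vector fields~\cite{CDL}. Here the logarithm is not a convex entropy, and~\eqref{eq:key} is obtained from the chain rule of Vol'pert~\cite{Vol} and from the Lax inequalities at shocks. A Lusin approximation then brings~\eqref{eq:key} to rough profiles. Finally, a count of backward characteristics, made through the kinetic function of~\cite{Bre,LPT}, yields the Oleinik inequality.

The bound on the variation is not just a feature of the method. In Theorem~\ref{thm:ex}, for a $\C\infty$ flux in the plane, we construct a bounded entropy solution for which the identification formula fails on a set of positive measure.

Three questions are left open. We do not describe the admissible values of the datum on $X_{ii}$. As in~\cite{CP}, our uniqueness result does not cover profiles for which $\dv f'(w)$ has a Cantor part. And we do not know whether Theorem~\ref{thm:main} extends to all bounded data, since the profile in Theorem~\ref{thm:ex} is not known to be shock free.

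The results are stated in Sections~\ref{sec:not} to~\ref{sec:stab} and proved in Sections~\ref{sec:pnot} to~\ref{sec:pstab}.

\section{Notation and Preliminary Results}\label{sec:not}

We fix $T>0$ and assume throughout that
\[
\textbf{(F):}\qquad f\in\C2(\R;\R^d)\quad\text{and}\quad H\in\C2(\R^d;\R).
\]
Solutions to~\eqref{CL} are bounded entropy solutions~\cite{Kru}, continuous in time with values in $\Lloc$. Solutions to~\eqref{HJ} are Lipschitz continuous viscosity solutions~\cite{CL83}. For $\BV$ functions we follow~\cite{AFP}. In order to treat the two equations together, we set
\[
\begin{array}{lll}
\text{for~\eqref{CL}:}& m=1,& a=f';\\[2pt]
\text{for~\eqref{HJ}:}& m=d,& a=\nabla H,\quad u=\nabla U,\quad w=\nabla W .
\end{array}
\]
In both cases $u$ takes values in $\R^m$ and $a\in\C1(\R^m;\R^d)$ is the characteristic speed.

\begin{definition}
A solution is \emph{regular} if $\sup_{t\in[t_o,T]}|Du(t)|(B)<+\infty$ for every $t_o\in\left]0,T\right[$ and every ball $B\subset\R^d$. We call $\ICL(w)$ the set of those $u_o\in\Linf(\R^d;\R)$ whose solution to~\eqref{CL} is regular and equals $w$ at time $T$. Similarly, $\IHJ(W)$ is the set of those Lipschitz continuous $U_o$ whose solution to~\eqref{HJ} is regular and equals $W$ at time $T$.
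\end{definition}

For~\eqref{CL}, every datum in $\Linf\cap\BVloc$ yields a regular solution, and the total variation does not increase in time~\cite{Kru,Vol}. If $d=1$ and $f$ is uniformly convex, all solutions are regular, so that $\ICL(w)$ is the set studied in~\cite{CP}. For $d\ge2$, bounded data need not be regularized in this way~\cite{GJ}. For~\eqref{HJ}, solutions that are locally uniformly semiconcave for $t>0$ are regular.

Since $\partial_tu$ equals $-\dv f(u)$ or $-\nabla (H(u))$, for a regular solution $u$ belongs to $\BV(\left]t_o,T\right[\times B)$ and is continuous from $\left]0,T\right]$ into $\Lloc$.

\smallskip

Let $w\in\Linf\cap\BVloc(\R^d;\R^m)$, and write $\nabla w$ for the density of the absolutely continuous part of $Dw$. By the Lusin type theorem in~\cite[\S~6.6.2]{EG}, there are Borel sets $E_n$ and maps $Q_n\in\C1(\R^d;\R^m)$ such that
\begin{equation}\label{eq:lusin}
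w=Q_n\ \text{ and }\ \nabla w=\nabla Q_n\ \text{ on }E_n,\qquad E:=\textstyle\bigcup_{n\in\mathbb N} E_n\ \text{ has full measure}.
\end{equation}

\begin{notation}
For $\tau\in[0,T]$ we define
\begin{equation}\label{eq:p}
\begin{gathered}
p_\tau(x):=x-\tau\,a\bigl(w(x)\bigr),\qquad
J_\tau(x):=\det\bigl(\mathrm{Id}-\tau\,Da(w(x))\,\nabla w(x)\bigr),\\
A_\tau:=\{x\in E\colon J_\sigma(x)>0\ \text{ for all }\sigma\in[0,\tau]\},\\
p:=p_T,\qquad X_i:=p(A_T),\qquad X_{ii}:=\R^d\setminus X_i .
\end{gathered}
\end{equation}
In the case of~\eqref{CL} we also set $\kappa:=f''(w)\cdot\nabla w$. Then $J_\tau=1-\tau\kappa$ and $A_\tau=\{x\in E\colon\tau\kappa(x)<1\}$.
\end{notation}

Thus $A_\tau$ collects the points whose backward characteristic line meets no focal point within time $\tau$. On each $E_n$ the map $p_\tau$ agrees with a $\C1$ map, so it sends null subsets of $E$ to null sets. Therefore $X_i$ is measurable and, up to a null set, depends only on $w$.

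Our main tool is the following integrated form of~\eqref{eq:key}. Denote
\[
L_\eps(z):=\log\sqrt{1+|z|^2/\eps^2}\qquad(z\in\R^m,\ \eps>0).
\]

\begin{proposition}\label{prop:log}
Let $u$ be a regular solution to~\eqref{CL}, or the gradient of a regular solution to~\eqref{HJ}. Let $0<\tau<T$; for~\eqref{CL}, also $\tau=T$ is allowed. Let $B\subseteq\R^d$ be open and $Q\in\C1(B;\R^m)$ be bounded. Set $q_\sigma(x):=x-\sigma\,a(Q(x))$ and assume that, for some $\delta>0$,
\begin{equation}\label{eq:tube}
q_\sigma\text{ is injective on }B\quad\text{and}\quad\det Dq_\sigma\ge\delta\text{ on }B\qquad\text{for all }\sigma\in[0,\tau].
\end{equation}
Call $\Omega:=\{(T-\sigma,q_\sigma(x))\colon\sigma\in\left]0,\tau\right[,\ x\in B\}$, and let $\Lambda$ be a Lipschitz constant of $a$ on a ball containing the values of $u$ and $Q$. Then, for every Borel set $K\subseteq B$ and every $\eps>0$,
\begin{equation}\label{eq:log}
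\int_K L_\eps\bigl(u(T-\tau,q_\tau(x))-Q(x)\bigr)\dd x
\le\int_K L_\eps\bigl(u(T,x)-Q(x)\bigr)\dd x+\frac{\Lambda}{\delta}\,|D_xu|(\Omega).
\end{equation}
\end{proposition}

The rest of this section concerns~\eqref{CL}. For $w\in\Linf\cap\BVloc(\R^d;\R)$, set $\chi_w(x,v):=1$ if $w(x)>v$ and $\chi_w(x,v):=0$ otherwise. By the coarea formula~\cite[Theorem~3.40]{AFP},
\[
\mu:=f''(v)\cdot D_x\chi_w
\]
is a Radon measure on $\R^d\times\R$. It is supported where $|v|\le\|w\|_\infty$, and its total variation on $B\times\R$ is at most a constant times $|Dw|(B)$. Fix a Lebesgue null Borel set $N$ carrying the singular part $D^sw$, and call $\mu^s$ the restriction of $\mu$ to $N\times\R$. The projection of $\mu^s$ on $\R^d$ is the singular part $\dv^sf'(w)$ of $\dv f'(w)$.

\begin{definition}
The profile $w\in\Linf\cap\BVloc(\R^d;\R)$ is \emph{shock free} if $\mu^s=0$.
\end{definition}

All bounded $\mathbf{W}^{1,1}_{\mathbf{loc}}$ profiles are shock free, and so are all bounded continuous $\mathbf{SBV}_{\mathbf{loc}}$ profiles. A jump with normal $\nu$ is allowed exactly when $\nu\cdot f$ is affine between the two traces, that is, when it is a contact discontinuity. For a shock free profile, $\dv f'(w)=\kappa$.

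The next identity describes what happens when the subgraph of $w$ is transported freely along characteristics.

\begin{proposition}\label{prop:kin}
Let $w\in\Linf\cap\BVloc(\R^d;\R)$ and $\tau\in\R$. Define $\Phi_\tau(y,v):=\chi_w(y+\tau f'(v),v)$. Then, for all $\varphi\in\Cc1(\R^d\times\R;\R)$,
\begin{equation}\label{eq:kin}
\begin{aligned}
\iint\Phi_\tau\,\partial_v\varphi\dd y\dd v
={}&\int\varphi\bigl(x-\tau f'(w(x)),w(x)\bigr)\,\bigl(1-\tau\kappa(x)\bigr)\dd x\\
&-\tau\int\varphi\bigl(x-\tau f'(v),v\bigr)\dd\mu^s(x,v).
\end{aligned}
\end{equation}
In particular, $\Phi_\tau$ is nonincreasing in $v$ if and only if $\tau\kappa\le1$ a.e.\ and $\tau\mu^s\le0$.
\end{proposition}

\section{Construction of a Distinguished Element of $\ICL(w)$}\label{sec:con}

We call a solution to~\eqref{CL} \emph{isentropic} in a time interval if it satisfies there $\partial_t\eta(u)+\dv F(u)=0$ for all $\eta\in\C1(\R;\R)$ and $F'=\eta'f'$. The profiles reached by such solutions are singled out by the following form of the Oleinik condition:
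\[
\textbf{(O):}\qquad T\kappa\le1\ \text{ a.e.}\quad\text{and}\quad\mu^s\le0 .
\]
If $d=1$ and $f$ is uniformly convex, this is the classical condition. If $w$ is shock free, it reads $\dv f'(w)\le1/T$.

\begin{theorem}\label{thm:con}
Let $w\in\Linf\cap\BVloc(\R^d;\R)$. There is a solution to~\eqref{CL} that is isentropic in $\left]0,T\right[$ and equals $w$ at time $T$ if and only if \textbf{\upshape(O)} holds. In this case there is only one such solution, and its initial datum is
\begin{equation}\label{eq:ustar}
u_o^*(y)=-M+\int_{-M}^{M}\chi_w\bigl(y+Tf'(v),v\bigr)\dd v,\qquad M:=\|w\|_\infty .
\end{equation}
Moreover, $u_o^*\in\BVloc(\R^d;\R)$, $\TV(u_o^*)=\TV(w)$ and $u_o^*\in\ICL(w)$.
\end{theorem}

Formula~\eqref{eq:ustar} is one step of Brenier's transport--collapse operator~\cite{Bre}, taken with the negative time step $-T$. Theorem~\ref{thm:con} is elementary. The real issue is whether solutions that do dissipate entropy can reach the same profile, and we address it next.

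\section{Characterizations of $\ICL(w)$ and $\IHJ(W)$}\label{sec:char}

We begin with a result that holds for all attainable profiles.

\begin{theorem}\label{thm:ident}
Let $u_o\in\ICL(w)$ and call $u$ the corresponding solution to~\eqref{CL}. Then:
\begin{enumerate}[label={\upshape(\roman*)}]
\item For every $\tau\in\left]0,T\right]$,
\begin{equation}\label{eq:ident}
u\bigl(T-\tau,p_\tau(x)\bigr)=w(x)\qquad\text{for a.e. }x\in A_\tau ,
\end{equation}
and $p_\tau$ is injective on a subset of full measure of $A_\tau$.
\item Any two elements of $\ICL(w)$ coincide a.e.\ in $X_i$.
\item For all $\varphi\in\Cc1(\R^d;\R)$,
\begin{equation}\label{eq:count}
\int_{X_{ii}}\varphi(y)\dd y+\int_{\R^d}(T\kappa-1)^+\,\varphi\bigl(p(x)\bigr)\dd x
=-T\int\varphi\bigl(x-Tf'(v)\bigr)\dd\mu^s(x,v).
\end{equation}
If $w$ has finite total variation, then
\begin{equation}\label{eq:count2}
\Leb(X_{ii})+\int_{\R^d}(T\kappa-1)^+\dd x=-T\,\bigl(\dv^sf'(w)\bigr)(\R^d).
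\end{equation}
\end{enumerate}
\end{theorem}

In the setting of~\cite{CP}, the second term in~\eqref{eq:count} vanishes and $X_{ii}$ is, up to a null set, the union of the intervals $\left]p(x-),p(x+)\right[$. In general this term need not vanish, because shocks may emit rarefaction waves at positive times. Identity~\eqref{eq:count} says that the singular part of $w$ must account both for the lost initial data and for every violation of the Oleinik inequality. When there is no singular part, neither can occur.

\begin{theorem}\label{thm:main}
Let $w\in\Linf\cap\BVloc(\R^d;\R)$ be shock free. The following statements are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\ICL(w)\ne\emptyset$;
\item $\dv f'(w)\le1/T$.
\end{enumerate}
When they hold, $\ICL(w)=\{u_o^*\}$ with $u_o^*$ as in~\eqref{eq:ustar}, and the corresponding solution is isentropic in $\left]0,T\right[$.
\end{theorem}

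For instance, for $\partial_tu+u\,\partial_{x_1}u+u^2\,\partial_{x_2}u=0$, a bounded Lipschitz profile is reached from a $\BVloc$ datum if and only if $\partial_{x_1}w+2w\,\partial_{x_2}w\le1/T$. For any flux, a regular solution that is constant at time $T$ has always been constant. More generally, entropy dissipation cannot stop.

\begin{corollary}\label{cor:persist}
Let $0\le T_1<T_2\le T$. A regular solution to~\eqref{CL} that is isentropic in $\left]T_1,T_2\right[$ is isentropic in $\left]0,T_2\right[$.
\end{corollary}

For $d\ge2$, equation~\eqref{HJ} is not equivalent to a scalar conservation law. Nevertheless, Proposition~\ref{prop:log} applies to it and yields the analogue of~\eqref{eq:ident}.

\begin{theorem}\label{thm:HJ}
Let $W$ be Lipschitz continuous, with $w=\nabla W\in\BVloc(\R^d;\R^d)$. Every $U_o\in\IHJ(W)$ satisfies
\begin{equation}\label{eq:HJ}
U_o\bigl(p(x)\bigr)=W(x)-T\,\Bigl(w(x)\cdot\nabla H\bigl(w(x)\bigr)-H\bigl(w(x)\bigr)\Bigr)\qquad\text{for a.e. }x\in A_T .
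\end{equation}
If $w$ is Lipschitz continuous and $A_T$ has full measure, then $\IHJ(W)$ has at most one element.
\end{theorem}

When $H$ is uniformly convex, the right hand side of~\eqref{eq:HJ} is $W(x)-T\,H^*\bigl((x-p(x))/T\bigr)$, with $H^*$ the Legendre transform of $H$, and~\eqref{eq:HJ} follows from the Lax--Hopf formula, see~\cite{CP,EZ}.

\section{Stability and the Role of Regularity}\label{sec:stab}

Estimate~\eqref{eq:log} also shows that the identification is stable, with a logarithmic modulus, under a bound on the total variation.

\begin{proposition}\label{prop:stab}
Let $w\in\C1(\R^d;\R)$ be bounded, with $T\dv f'(w)\le1-\delta$ for some $\delta\in\left]0,1\right]$. Let $u$ solve~\eqref{CL} with a bounded datum $u_o$ of finite total variation, and assume that $\omega:=\|u(T)-w\|_{\mathbf L^1}$ is positive and finite. Let $\Lambda$ bound $|f''|$ on an interval containing the values of $u_o$ and $w$. Then, for all $r>\omega$,
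\[
\Leb\bigl(\{x\colon|u_o(p(x))-w(x)|>r\}\bigr)\le\frac{1+\Lambda\,T\,\TV(u_o)/\delta}{\log(r/\omega)} .
\]
\end{proposition}

Formula~\eqref{eq:ident} makes sense for any bounded solution, at the points where $w$ is approximately differentiable. In that generality, it is false. Let $d=2$ and
\begin{equation}\label{eq:flux}
f(u):=\bigl(\theta(u),-\theta(-u)\bigr),\qquad
\theta(v):=\begin{cases}e^{3-3/\sqrt v}&v>0,\\0&v\le0.\end{cases}
\end{equation}
This flux is of class $\C\infty$ and $f'(0)=0$.

\begin{theorem}\label{thm:ex}
Let $f$ be as in~\eqref{eq:flux} and $T=5$. For every $\eps>0$ there is a datum $u_o\in\Linf(\R^2;\R)$, equal to a positive constant on the unit square, whose solution vanishes at time $T$ on a subset of that square of measure at least $1-\eps$.
\end{theorem}

At almost every point of this subset, $w=u(T)$ has approximate gradient $0$ and $p(x)=x$, while $u_o(p(x))\neq w(x)$. By Theorem~\ref{thm:ident}, no regular solution can behave in this way. Other values of $T$ are obtained by rescaling space and time.

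\section{Proofs Related to \S~\ref{sec:not}}\label{sec:pnot}

Let $u$ be a bounded $\BVloc$ function on an open subset of $\R^{1+d}$. We denote by $\tilde u$ its approximate limit and by $\tilde Du$ the diffuse part of its derivative, that is, the sum of the absolutely continuous and Cantor parts. On the jump set $\mathcal J$, we write $\nu=(\nu_t,\nu_x)$ for the unit normal and $u^\pm$ for the traces, $u^+$ being on the side toward which $\nu$ points. The chain rule~\cite[Theorem~3.96]{AFP} states that, for $G$ of class $\C1$,
\begin{equation}\label{eq:chain}
D\bigl(G(u)\bigr)=DG(\tilde u)\,\tilde Du+\bigl(G(u^+)-G(u^-)\bigr)\otimes\nu\;\mathcal H^d|_{\mathcal J}.
\end{equation}
The proof of Proposition~\ref{prop:log} uses the equations only through the two standard facts below.

\begin{lemma}\label{lem:lax}
Let $u$ be as in Proposition~\ref{prop:log}. Then, in $\left]0,T\right[\times\R^d$,
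\begin{gather}
\tilde D_tu+\sum_{j=1}^d a_j(\tilde u)\,\tilde D_{x_j}u=0,\label{eq:diffuse}\\
\nu_t+a(u^-)\cdot\nu_x\;\ge\;0\;\ge\;\nu_t+a(u^+)\cdot\nu_x\qquad\text{on }\mathcal J.\label{eq:lax}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{The conservation law.} By~\eqref{eq:chain}, identity~\eqref{eq:diffuse} is the diffuse part of~\eqref{CL}. Condition~\eqref{eq:lax} does not depend on the orientation of $\nu$, so we may assume $u^+>u^-$. At a jump point, the blow-ups of $u$ converge in $\Lloc$ to the function with the two values $u^\pm$, which therefore satisfies the entropy inequalities. Set $g(v):=\nu_tv+\nu_x\cdot f(v)$. The Rankine--Hugoniot condition gives $g(u^+)=g(u^-)$. The inequality for the entropy $|u-k|$, with $u^-<k<u^+$, gives $g(u^+)+g(u^-)-2g(k)\le0$. Hence $g\ge g(u^\pm)$ on $[u^-,u^+]$, so that $g'(u^-)\ge0\ge g'(u^+)$. This is~\eqref{eq:lax}.

\textbf{The Hamilton--Jacobi equation.} Since $\partial_tU=-H(u)$ a.e., we have $D_tu_i=-D_{x_i}(H(u))$. Apply~\eqref{eq:chain} and use the symmetry $D_{x_i}u_j=D_{x_j}u_i$ to obtain~\eqref{eq:diffuse}.

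At a jump point $Y_o$ of $u$, the maps $Y\mapsto(U(Y_o+rY)-U(Y_o))/r$ are uniformly Lipschitz. As $r\to0$, their space-time gradients converge in $\Lloc$ to $G^\pm:=(-H(u^\pm),u^\pm)$ on $\{\pm Y\cdot\nu>0\}$. Hence $G^+-G^-=\alpha\nu$ for some $\alpha\ne0$, and these maps converge locally uniformly to $G^-\cdot Y+\alpha\,(Y\cdot\nu)^+$. By stability, this limit is a viscosity solution. For $s\in[0,1]$, the linear function with gradient $G^-+s\alpha\nu$ touches it from below if $\alpha>0$, and from above if $\alpha<0$. In both cases,
\[
g(s):=\frac1\alpha\Bigl(-H(u^-)+s\alpha\nu_t+H(u^-+s\alpha\nu_x)\Bigr)\ge0 .
\]
Since $g(0)=g(1)=0$, we get $g'(0)\ge0\ge g'(1)$, which is~\eqref{eq:lax}.
\end{proof}

\begin{lemma}\label{lem:key}
Let $u$ be as in Proposition~\ref{prop:log} and let $\Omega\subseteq\left]0,T\right[\times\R^d$ be open. Let $V\in\C1(\Omega;\R^m)$ be bounded and satisfy $\partial_tV+(a(V)\cdot\nabla)V=0$. Set $b:=(1,a(V))$, and let $\Lambda$ be a Lipschitz constant of $a$ on a ball containing the values of $u$ and $V$. Then, for all $\eps>0$, as measures on $\Omega$,
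\[
b\cdot D\bigl(L_\eps(u-V)\bigr)\ge-\Lambda\,|D_xu| .
\]
\end{lemma}

\begin{proof}
Set $Z:=u-V$, which has the same jump set as $u$. We have $|z|\,|\nabla L_\eps(z)|\le1$ for all $z$. Since $L_\eps$ is an increasing function of $|z|$, it follows that
\begin{equation}\label{eq:elem}
0\le|z|\,\bigl(L_\eps(z')-L_\eps(z)\bigr)\le|z'|-|z|\qquad\text{whenever }|z|\le|z'| .
\end{equation}

\textbf{Diffuse part.} By~\eqref{eq:chain}, the equation for $V$ and~\eqref{eq:diffuse}, the diffuse part of $b\cdot D(L_\eps(Z))$ equals
\[
\nabla L_\eps(\tilde Z)\cdot\sum_{j=1}^d\bigl(a_j(V)-a_j(\tilde u)\bigr)\,\tilde D_{x_j}u .
\]
Since $|a(V)-a(\tilde u)|\le\Lambda|\tilde Z|$, this measure is bounded below by $-\Lambda|\tilde D_xu|$.

\textbf{Jump part.} Its density with respect to $\mathcal H^d|_{\mathcal J}$ is $\bigl(L_\eps(Z^+)-L_\eps(Z^-)\bigr)\,b\cdot\nu$. This expression does not depend on the orientation of $\nu$, which we choose so that $|Z^-|\le|Z^+|$. By~\eqref{eq:lax},
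\[
b\cdot\nu=\nu_t+a(u^-)\cdot\nu_x+\bigl(a(V)-a(u^-)\bigr)\cdot\nu_x\ge-\Lambda\,|Z^-|\,|\nu_x| .
\]
Therefore, by~\eqref{eq:elem}, the density is at least
\[
-\Lambda\,|\nu_x|\,\bigl(|Z^+|-|Z^-|\bigr)\ge-\Lambda\,|\nu_x|\,|u^+-u^-| .
\]
The right hand side is the density of $-\Lambda|D_xu|$ on $\mathcal J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
By~\eqref{eq:tube}, $P(\sigma,x):=(T-\sigma,q_\sigma(x))$ is a $\C1$ diffeomorphism from $\left]0,\tau\right[\times B$ onto $\Omega$, and $|\det DP|=\det Dq_\sigma$. Define $V\in\C1(\Omega;\R^m)$ by $V(P(\sigma,x))=Q(x)$ and set $b:=(1,a(V))$. Then $\partial_\sigma P=-b\circ P$, so that $\partial_tV+(a(V)\cdot\nabla)V=0$.

For $G\in\BVloc(\Omega;\R)$ and $\psi\in\Cc1(\left]0,\tau\right[\times B;\R)$,
\begin{equation}\label{eq:pull}
\iint(G\circ P)\,\partial_\sigma\psi\dd x\dd\sigma=\int_\Omega\Bigl(\frac{\psi}{\det Dq_\sigma}\Bigr)\circ P^{-1}\dd(b\cdot DG).
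\end{equation}
For smooth $G$, this is an integration by parts followed by a change of variables. The general case follows by mollifying $G$, because $b$ is continuous and the weight on the right is continuous with compact support.

Take $G=L_\eps(u-V)$ and $\psi=\zeta(\sigma)\vartheta(x)$, with $\zeta$ and $\vartheta$ valued in $[0,1]$. By Lemma~\ref{lem:key}, the right hand side of~\eqref{eq:pull} is at least $-(\Lambda/\delta)|D_xu|(\Omega)$.

The map $\sigma\mapsto u(T-\sigma,q_\sigma(\cdot))$ is continuous from $[0,\tau]$ into $\Lloc(B)$. Indeed, $u$ is continuous in time with values in $\Lloc$, $q_\sigma$ depends continuously on $\sigma$, and composition with $q_\sigma$ increases $\mathbf L^1$ norms at most by the factor $1/\delta$. We may thus let $\zeta$ tend to the indicator function of $\left]0,\tau\right[$, obtaining~\eqref{eq:log} with the weight $\vartheta$ in place of the indicator function of $K$. Letting $\vartheta$ tend to the indicator function of a compact subset of $B$, we get~\eqref{eq:log} for compact $K$. Inner regularity gives the general case.
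\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kin}]
Let $\beta\in\Cc0(\R;\R)$ and $G'=\beta f''$. The projection on $\R^d$ of $\beta(v)\,\mu$ is $\dv G(w)$. By the chain rule, its restriction to $\R^d\setminus N$ has density $\beta(w)\,\kappa$. Since sums of products $\alpha(x)\beta(v)$ approximate any compactly supported continuous function $\psi$,
\begin{equation}\label{eq:split}
\int\psi\dd\mu=\int\psi\bigl(x,w(x)\bigr)\,\kappa(x)\dd x+\int\psi\dd\mu^s .
\end{equation}
The map $\Psi(x,v):=(x-\tau f'(v),v)$ is a measure preserving $\C1$ diffeomorphism of $\R^d\times\R$, and $\Phi_\tau\circ\Psi=\chi_w$. Set $\psi:=\varphi\circ\Psi$, so that $(\partial_v\varphi)\circ\Psi=\partial_v\psi+\tau f''(v)\cdot\nabla_x\psi$. Then
\[
\iint\Phi_\tau\,\partial_v\varphi\dd y\dd v
=\iint\chi_w\,\bigl(\partial_v\psi+\tau f''(v)\cdot\nabla_x\psi\bigr)\dd x\dd v
=\int\psi\bigl(x,w(x)\bigr)\dd x-\tau\int\psi\dd\mu ,
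\]
and~\eqref{eq:split} gives~\eqref{eq:kin}.

Thus $-\partial_v\Phi_\tau$ is the image under $\Psi$ of the sum of two measures. The first is the lift of $(1-\tau\kappa)\Leb$ to the graph of $w$. The second is $-\tau\mu^s$. They are mutually singular, because $N$ is Lebesgue null. Hence their sum is nonnegative if and only if each of them is.
\end{proof}

\section{Proofs Related to \S~\ref{sec:con}}

\begin{lemma}\label{lem:free}
Let $u$ be bounded and continuous in time with values in $\Lloc$. Then $u$ is an isentropic solution to~\eqref{CL} in $\left]t_1,t_2\right[$ if and only if, for all $t,t'\in[t_1,t_2]$,
\begin{equation}\label{eq:free}
\chi_{u(t)}(y,v)=\chi_{u(t')}\bigl(y+(t'-t)f'(v),v\bigr)\qquad\text{for a.e. }(y,v).
\end{equation}
\end{lemma}

\begin{proof}
This is the kinetic formulation of~\cite{LPT} with no defect measure. If $M\ge\|u\|_\infty$, then $\eta(u)-\eta(-M)=\int_{-M}^M\eta'(v)\chi_u\dd v$ and $F(u)-F(-M)=\int_{-M}^M\eta'(v)f'(v)\chi_u\dd v$. Since $\eta'$ is an arbitrary continuous function, all the entropy equalities hold if and only if $\partial_t\chi_u+f'(v)\cdot\nabla_x\chi_u=0$ in the sense of distributions. By the continuity in time, this is equivalent to~\eqref{eq:free}.
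\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
If $u$ is isentropic in $\left]0,T\right[$ and $u(T)=w$, then $\chi_{u(T-\tau)}=\Phi_\tau$ for $\tau\in[0,T]$, by Lemma~\ref{lem:free}. This proves uniqueness and~\eqref{eq:ustar}. It also shows that $\Phi_T$ is nonincreasing in $v$, which is \textbf{(O)} by Proposition~\ref{prop:kin}.

Conversely, let \textbf{(O)} hold. By Proposition~\ref{prop:kin}, for every $\tau\in[0,T]$ the function $\Phi_\tau$ is nonincreasing in $v$. It takes only the values $0$ and $1$, equals $1$ for $v<-M$, and equals $0$ for $v>M$. Hence $\Phi_\tau=\chi_{u(T-\tau)}$ a.e., where
\[
u(T-\tau,y):=-M+\int_{-M}^M\Phi_\tau(y,v)\dd v .
\]
Translations are continuous in $\Lloc$, so $u$ is continuous in time. By Lemma~\ref{lem:free}, it is an isentropic solution with $u(T)=w$.

Finally, for a.e.~$v$ the set $\{u(t)>v\}$ is a translate of $\{w>v\}$, by a vector bounded uniformly for $|v|\le M$ and $t\in[0,T]$. By the coarea formula, the variation of $u(t)$ is locally bounded uniformly in $t$, and $\TV(u(t))=\TV(w)$. In particular, $u$ is regular.
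\end{proof}

\section{Proofs Related to \S~\ref{sec:char}}

The following lemma applies to both equations.

\begin{lemma}\label{lem:pieces}
Let $u$ be as in Proposition~\ref{prop:log}, $w=u(T)$ and $\tau\in\left]0,T\right]$. Then $A_\tau$ is a countable disjoint union of Borel sets $K$, each with the following properties.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item There are a ball $B\supseteq K$ and a map $Q\in\C1(\R^d;\R^m)$ satisfying~\eqref{eq:tube}, such that $Q=w$ and $\nabla Q=\nabla w$ on $K$.
\item For every $\sigma\in\left]0,\tau\right[$, we have $u(T-\sigma,p_\sigma(x))=w(x)$ for a.e.~$x\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
With reference to~\eqref{eq:lusin}, fix $n$ and $x_o\in E_n\cap A_\tau$, and take $Q=Q_n$. For $\sigma\in[0,\tau]$ we have $\det Dq_\sigma(x_o)=J_\sigma(x_o)>0$, so the matrices $Dq_\sigma(x_o)$ have uniformly bounded inverses. Moreover, $Dq_\sigma(x)\to Dq_\sigma(x_o)$ as $x\to x_o$, uniformly in $\sigma\in[0,\tau]$. Hence~\eqref{eq:tube} holds on a small ball $B$ centered at $x_o$. Countably many such balls cover $E_n\cap A_\tau$. Making the resulting sets $B\cap E_n\cap A_\tau$ disjoint, we obtain~(1).

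Let now $\sigma\in\left]0,\tau\right[$ and apply Proposition~\ref{prop:log} with $\sigma$ in place of $\tau$. The set $\Omega$ is bounded and contained in $\{t>T-\sigma\}$, with $T-\sigma>0$. Hence $|D_xu|(\Omega)$ is finite. On $K$ we have $u(T)=Q$ and $q_\sigma=p_\sigma$, so~\eqref{eq:log} becomes
\[
\int_KL_\eps\bigl(u(T-\sigma,p_\sigma(x))-w(x)\bigr)\dd x\le\frac\Lambda\delta\,|D_xu|(\Omega)\qquad\text{for all }\eps>0 .
\]
As $\eps\to0$, the integrand increases to $+\infty$ wherever $u(T-\sigma,p_\sigma(x))\ne w(x)$. By monotone convergence, these points form a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
\textbf{Proof of (i).} Let $K$, $B$ and $Q$ be as in Lemma~\ref{lem:pieces}. As observed in the proof of Proposition~\ref{prop:log}, $\sigma\mapsto u(T-\sigma,q_\sigma(\cdot))$ is continuous from $[0,\tau]$ into $\Lloc(B)$. Letting $\sigma\to\tau$ in~(2) proves~\eqref{eq:ident}.

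Fix a Borel representative of $u(T-\tau)$, and let $A'_\tau$ be the set of those $x\in A_\tau$ at which~\eqref{eq:ident} holds. If $x,x'\in A'_\tau$ and $p_\tau(x)=p_\tau(x')$, then $w(x)=w(x')$ by~\eqref{eq:ident}. The definition of $p_\tau$ then gives $x=x'$.

\textbf{Proof of (ii).} By~(i), two elements of $\ICL(w)$ agree at $p(x)$ for all $x\in A_T$ outside a null set. The image of this null set under $p$ is null.

\textbf{Proof of (iii).} Take $\tau=T$ in Lemma~\ref{lem:pieces}. On each $K\cap A'_T$, the map $p$ is the restriction of a $\C1$ diffeomorphism with Jacobian $1-T\kappa$. By~(i), the images of these sets are pairwise disjoint, and they cover $X_i$ up to a null set. Changing variables on each of them and adding, we get
\begin{equation}\label{eq:area}
\int_{\R^d}\varphi\bigl(p(x)\bigr)\,(1-T\kappa)^+\dd x=\int_{X_i}\varphi(y)\dd y .
\end{equation}
Now use~\eqref{eq:kin} with $\tau=T$ and the test function $\varphi(y)\zeta(v)$, where $\zeta\in\Cc1(\R;\R)$ equals $1$ on $[-M,M]$ and $M=\|w\|_\infty$. Since $\Phi_T=1$ for $v<-M$ and $\Phi_T=0$ for $v>M$, we find
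\begin{equation}\label{eq:degree}
\int_{\R^d}\varphi(y)\dd y=\int_{\R^d}\varphi\bigl(p(x)\bigr)\,(1-T\kappa)\dd x-T\int\varphi\bigl(x-Tf'(v)\bigr)\dd\mu^s .
\end{equation}
Subtracting~\eqref{eq:area} from~\eqref{eq:degree} gives~\eqref{eq:count}. If $w$ has finite total variation, then $\mu^s$ is a finite measure. Letting nonnegative test functions increase to $1$, we obtain~\eqref{eq:count2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mu^s=0$, condition~(b) is the same as \textbf{(O)}. If it holds, then $u_o^*\in\ICL(w)$ by Theorem~\ref{thm:con}, and the corresponding solution is isentropic.

Conversely, let $\ICL(w)\ne\emptyset$. The right hand side of~\eqref{eq:count} is zero, so both terms on the left vanish for every $\varphi\ge0$. The vanishing of the second term gives $T\kappa\le1$ a.e., which is~(b). The vanishing of the first gives $\Leb(X_{ii})=0$. By~(ii) in Theorem~\ref{thm:ident}, $u_o^*$ is then the only element of $\ICL(w)$.
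\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:persist}]
Let $T':=(T_1+T_2)/2$ and $w:=u(T')$. By Lemma~\ref{lem:free}, $\Phi_\tau=\chi_{u(T'-\tau)}$ for all small $\tau$ of either sign. These functions are nonincreasing in $v$. Proposition~\ref{prop:kin} then gives both $\mu^s\le0$ and $\mu^s\ge0$, so $w$ is shock free. By Theorem~\ref{thm:main}, applied with $T'$ in place of $T$, the solution $u$ is isentropic in $\left]0,T'\right[$. This interval overlaps $\left]T_1,T_2\right[$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HJ}]
Let $U$ be the solution with datum $U_o$. Take $K$, $B$ and $Q$ from Lemma~\ref{lem:pieces} with $\tau=T$, and set $P(\sigma,x):=(T-\sigma,q_\sigma(x))$. The function $U\circ P$ is Lipschitz continuous on $[0,T]\times B$. Since $P$ is a diffeomorphism and $\partial_tU=-H(u)$ a.e.,
\[
\partial_\sigma(U\circ P)=H(u\circ P)-\nabla H(Q)\cdot(u\circ P)\qquad\text{a.e.\ in }\left]0,T\right[\times B .
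\]
By Lemma~\ref{lem:pieces} and Fubini's theorem, $u\circ P=Q=w$ a.e.\ in $\left]0,T\right[\times K$. Integrating in $\sigma$ gives~\eqref{eq:HJ} for a.e.~$x\in K$.

If $w$ is Lipschitz continuous, then $p$ is a bounded Lipschitz perturbation of the identity. It is surjective by Brouwer's theorem, and it maps null sets to null sets. Hence, if $A_T$ has full measure, \eqref{eq:HJ} determines the continuous function $U_o$ almost everywhere, and so everywhere.
\end{proof}

\section{Proofs Related to \S~\ref{sec:stab}}\label{sec:pstab}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
For $\sigma\in[0,T]$, the map $p_\sigma$ is of class $\C1$ and has Jacobian $1-\sigma\dv f'(w)\ge\delta$. It is proper, being a bounded perturbation of the identity. By Hadamard's theorem, it is a diffeomorphism of $\R^d$.

Apply Proposition~\ref{prop:log} with $B=K=\R^d$, $Q=w$, $\tau=T$ and $\eps=\omega$. Since $L_\omega(z)\le|z|/\omega$ and $|D_xu|(\Omega)\le T\,\TV(u_o)$, the right hand side of~\eqref{eq:log} is at most $1+\Lambda T\,\TV(u_o)/\delta$. On the left, $L_\omega(z)\ge\log(r/\omega)$ whenever $|z|>r$.
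\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We write $(x,y)$ for the space variables. With the flux~\eqref{eq:flux}, positive values travel only to the right and negative values only upwards. We send thin vertical sheets, on which $u=-1$, into a region where $u$ is positive. Each family of sheets absorbs part of the positive mass, and this allows a finer family to advance behind it.

Direct computations show that $\theta$ is nondecreasing and convex on $[-1,1]$, with $\theta(1)=1$ and $\theta'(1)=3/2$. In particular, $\theta(v)\le v^+$ on $[-1,1]$. For $j\ge2$ set
\[
b_j:=j^{-2},\quad \tau_j:=j^{-3/2},\quad h_j:=\theta(b_{j-1})=e^{6-3j},\quad c_j:=\theta'(b_j)=\tfrac32\,j^3e^{3-3j},\quad \ell_j:=c_j\tau_j,
\]
and $O_j:=\bigcup_{n\in\mathbb Z}\left]n\ell_j-10h_j,\,n\ell_j\right[$. Note that $h_j/\ell_j=\frac23e^3j^{-3/2}$ is summable and that $\ell_j\to0$. We can thus fix $j_o\geq2$ so large that
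\[
O:=\bigcup_{j>j_o}O_j\quad\text{satisfies}\quad\mathcal L^1(O\cap[0,1])\le\eps,\qquad\text{and}\qquad 2\sum_{j>j_o}\tau_j\le1 .
\]
Define
\[
u_o(x,y):=\begin{cases}b_{j_o}&y>0,\\-1&y<0,\ x\in O,\\0&y<0,\ x\notin O.\end{cases}
\]
The solution satisfies $-1\le u\le b_{j_o}$. Below, all statements hold for every $t\in[0,5]$ and a.e.~$(x,y)$. The test functions have bounded support or decay exponentially, so they are admissible.

\smallskip
\textbf{Step 1: $u\le0$ where $y<0$, and $u\ge0$ where $x\notin O$.}
For $k\ge0$, the entropies $(u-k)^+$ and $(-u)^+$ yield
\begin{equation}\label{eq:ent}
\partial_t(u-k)^++\partial_x\bigl(\theta(u)-\theta(k)\bigr)^+\le0,\qquad
\partial_t(-u)^++\partial_y\theta(-u)\le0 .
\end{equation}
Test the first inequality, with $k=0$, against $\rho(y)\exp(-t-\sqrt{1+x^2})$, where $\rho\ge0$. No derivative falls on $\rho$, so by approximation $\rho$ may be the indicator function of a bounded Borel set. Since $\theta(u)\le u^+$, the integral of $u^+$ against this test function is nonincreasing in time. It vanishes at $t=0$ if $\rho=0$ for $y>0$. This proves the first claim. The second one follows in the same way from the second inequality, exchanging the roles of $x$ and $y$.

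\smallskip
Set $s_{j_o}:=0$ and $s_j:=s_{j-1}+2\tau_j$ for $j>j_o$. We prove by induction that, for all $j\ge j_o$,
\begin{equation}\label{eq:ind}
u\le b_j\qquad\text{where }y>0\text{ and }t-4y>s_j .
\end{equation}
This is clear for $j=j_o$. Let $j>j_o$ and assume~\eqref{eq:ind} for $j-1$. Drop the index $j$ from $h_j$, $c_j$, $\tau_j$, $\ell_j$, and set $\sigma:=t-4y-s_{j-1}$. We argue near $x=0$, the argument near each point $n\ell$ being the same. Fix a bounded nondecreasing $\beta\in\C1(\R;\R)$, with bounded derivative, which vanishes exactly on $\left]-\infty,0\right]$.

\smallskip
\textbf{Step 2: $u=-1$ where $-h\min\{\sigma,10\}<x<0$.}
The functions $z:=1+u$ and $r:=1-\theta(-u)$ satisfy
\[
\partial_tz+\partial_x\theta(u)+\partial_yr=0\qquad\text{and}\qquad 0\le z/2\le r\le2z .
\]
Where $\sigma>0$ we have $\theta(u)\le h$, by Step~1 and the induction hypothesis. Since $z\ge1$ whenever $\theta(u)>0$, it follows that $\theta(u)\le hz$ where $\sigma>0$.

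Choose $\gamma\in\C1(\R;\R)$, positive on $\left]-10h,0\right[$, zero elsewhere, and nonincreasing on $[-5h,0]$. For $\psi:=\beta(x+h\sigma)\,\gamma(x)\,e^{y-2t}$ we compute
\[
z\,\partial_t\psi+\theta(u)\,\partial_x\psi+r\,\partial_y\psi
=e^{y-2t}\Bigl[\beta'\gamma\,\bigl(hz+\theta(u)-4hr\bigr)+\beta\gamma'\,\theta(u)+\beta\gamma\,(r-2z)\Bigr].
\]
Each term in brackets is nonpositive.
\begin{itemize}
\item Where $\beta'\gamma\ne0$ we have $\sigma>0$, so that $hz+\theta(u)\le2hz\le4hr$.
\item Where $\beta\gamma'>0$ we have $x<-5h$, hence $\sigma>5$. This forces $y<0$, so that $\theta(u)=0$.
\item Everywhere, $r\le2z$.
\end{itemize}
Therefore $\iint z\psi\dd x\dd y$ is nonincreasing in time. At $t=0$, the function $\psi$ is positive only where $y<0$ and $x\in O$, and there $z=0$. Hence $z\psi=0$ at all times, which proves the claim.

\smallskip
\textbf{Step 3: \eqref{eq:ind} holds for $j$.}
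Let $\eta:=(u-b_j)^+$ and $F:=(\theta(u)-\theta(b_j))^+$. By convexity, $F\ge c\,\eta$. Choose now a nondecreasing $\gamma\in\C1(\R;\R)$ which vanishes exactly on $\left]-\infty,-h\tau\right]$ and is constant on $\left[0,+\infty\right[$. For a nonnegative $\rho\in\Cc1(\left]0,+\infty\right[;\R)$, set
\[
\psi:=\beta\bigl(c(\sigma-\tau)-x-h\tau\bigr)\,\gamma(x)\,\rho(y).
\]
Then
\[
\eta\,\partial_t\psi+F\,\partial_x\psi=\rho\,\bigl[\beta'\gamma\,(c\,\eta-F)+\beta\gamma'F\bigr].
\]
The first term in brackets is nonpositive. Where $\beta\gamma'\ne0$ we have $-h\tau<x<0$ and $\sigma>\tau$. There $u=-1$ by Step~2, so the second term vanishes.

Since $\psi=0$ at $t=0$, the first inequality in~\eqref{eq:ent} gives $\eta\psi=0$ at all times. In particular, $u\le b_j$ where $y>0$, $\sigma>2\tau$ and $-h\tau<x<\ell-h\tau$. The translates of this interval by multiples of $\ell$ cover almost all of $\R$, and $\sigma>2\tau$ means $t-4y>s_j$. This proves~\eqref{eq:ind}.

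\smallskip
\textbf{Conclusion.} At $t=5$ and for $0<y<1$, we have $t-4y>1\ge s_j$ for all $j$. Since $b_j\to0$, \eqref{eq:ind} gives $u(5,x,y)\le0$. By Step~1, $u(5,x,y)=0$ a.e.\ in $([0,1]\setminus O)\times\left]0,1\right[$. This set has measure at least $1-\eps$, while $u_o=b_{j_o}>0$ on the unit square.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{AT} F.~Ancona and L.~Talamini. Initial data identification for conservation laws with spatially discontinuous flux. arXiv:2408.00472, 2024.

\bibitem{ADM} B.~Andreianov, C.~Donadello, and A.~Marson. On the attainable set for a scalar nonconvex conservation law. \emph{SIAM J. Control Optim.}, 55(4):2235--2270, 2017.

\bibitem{BCJS} E.~N. Barron, P.~Cannarsa, R.~Jensen, and C.~Sinestrari. Regularity of Hamilton--Jacobi equations when forward is backward. \emph{Indiana Univ. Math. J.}, 48:385--409, 1999.

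\bibitem{Bre} Y.~Brenier. Averaged multivalued solutions for scalar conservation laws. \emph{SIAM J. Numer. Anal.}, 21:1013--1037, 1984.

\bibitem{CP} R.~M. Colombo and V.~Perrollaz. Initial data identification in conservation laws and Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.}, 138:1--27, 2020. arXiv:1903.06448.

\bibitem{CPloc} R.~M. Colombo and V.~Perrollaz. Localized inverse design in conservation laws and Hamilton--Jacobi equations. arXiv:2403.17463, 2024.

\bibitem{CPS} R.~M. Colombo, V.~Perrollaz, and A.~Sylla. Initial data identification in space dependent conservation laws and Hamilton--Jacobi equations. arXiv:2304.05092, 2023.

\bibitem{CL83} M.~G. Crandall and P.-L. Lions. Viscosity solutions of Hamilton--Jacobi equations. \emph{Trans. Amer. Math. Soc.}, 277:1--42, 1983.

\bibitem{CDL} G.~Crippa and C.~De~Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.}, 616:15--46, 2008.

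\bibitem{Daf06} C.~M. Dafermos. Continuous solutions for balance laws. \emph{Ric. Mat.}, 55:79--91, 2006.

\bibitem{DP} C.~Donadello and V.~Perrollaz. Exact controllability to trajectories for entropy solutions to scalar conservation laws in several space dimensions. arXiv:1903.07430, 2019.

\bibitem{EZ} C.~Esteve and E.~Zuazua. The inverse problem for Hamilton--Jacobi equations and semiconcave envelopes. arXiv:2003.06914, 2020.

\bibitem{EZ2} C.~Esteve-Yag\"ue and E.~Zuazua. Reachable set for Hamilton--Jacobi equations with non-smooth Hamiltonian and scalar conservation laws. \emph{Nonlinear Anal.}, 227:113167, 2023.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{GJ} S.~S. Ghoshal and A.~Jana. Non existence of the BV regularizing effect for scalar conservation laws in several space dimension. arXiv:1808.00289, 2018.

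\bibitem{Kru} S.~N. Kru\v{z}kov. First order quasilinear equations in several independent variables. \emph{Mat. Sb.}, 81(123):228--255, 1970.

\bibitem{LZ} T.~Liard and E.~Zuazua. Initial data identification for the one-dimensional Burgers equation. \emph{IEEE Trans. Automat. Control}, 67:3098--3104, 2022.

\bibitem{LPT} P.-L. Lions, B.~Perthame, and E.~Tadmor. A kinetic formulation of multidimensional scalar conservation laws and related equations. \emph{J. Amer. Math. Soc.}, 7:169--191, 1994.

\bibitem{Sil} L.~Silvestre. Oscillation properties of scalar conservation laws. arXiv:1708.03401, 2017.

\bibitem{Vol} A.~I. Vol'pert. The spaces $BV$ and quasilinear equations. \emph{Mat. Sb.}, 73(115):255--302, 1967.

\end{thebibliography}
}

\end{document}
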